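\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[margin=1.25in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Selling digital content with network effects:\\ A short proof of optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
\citet{mp2024} show that the seller of a club good with network effects maximizes profit by serving the buyers who jointly yield the greatest virtual surplus, and that this rule is implementable in dominant strategies. We prove their result from two short lemmas. The first obtains the revenue formula as the first-order condition of one function of one variable. It replaces the characterization of implementable mechanisms, the envelope theorem, and integration by parts. The second handles the incentive constraints by comparing two consumer sets. Bayesian and random mechanisms are covered by the same argument.
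\end{abstract}
\noindent JEL-Classification: D82.

\section{Introduction}

A streamer or podcaster pays once to produce her content and can then admit any number of users. What a user is willing to pay may rise or fall with the size of the audience. \citet{mp2024}, henceforth MP, find the best way to sell such a good. Their main result (Proposition~1) is that the seller should admit the highest types, choose their number to maximize virtual surplus, and charge payments that make truth-telling dominant. Their Lemma~9 adds that Bayesian mechanisms cannot do better.

MP's proof rests on six lemmas. It characterizes all incentive-compatible mechanisms, ranks the audience sizes and partitions the types by cutoffs, and rewrites profit using the envelope formula. It then solves a relaxed problem in three stages, passes single crossing on to virtual values, and checks two monotonicity conditions. The Bayesian statement requires a second envelope argument.

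In this paper, we show that the structure of competing mechanisms never has to be worked out. Take any mechanism that satisfies the incentive and participation constraints. Move each type of one buyer up through a fraction $\eps$ of the types above him, but let him keep his old report. The shifted types are distributed like the original ones with the bottom $\eps$ cut off. Hence, their expected payoff times $1-\eps$ is at most the original expected payoff. This inequality is tight at $\eps=0$, and its derivative there says that the expected payment is at most the expected virtual value. Shifting downward gives equality when the lowest type earns nothing. We differentiate only the primitives, never the mechanism or the buyer's indirect utility.

It remains to check that the proposed mechanism is truthful. For this, we treat exclusion as an outcome with value zero and compare whole consumer sets. A single comparison then covers whether the good is produced, whether a buyer is admitted, and how large his audience is. No ranking of sizes and no cutoffs are needed. Together, the two steps prove both of MP's statements under slightly weaker assumptions. We do not revisit their indirect implementations.

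\textbf{Literature:} The model and the optimal mechanism are due to MP, who build on \citet{cornelli1996}. Bounding profit by virtual surplus is the method of \citet{myerson1981}, and the quantile view of virtual values goes back to \citet{bulow1989}. \citet{salek2008} apply this method to bidders who dislike sharing. \citet{ulku2013} and \citet{matsushima2018} extend it to general allocation problems with one-dimensional types.

The statement of our Lemma~\ref{lem:revenue} is therefore standard. It is usually derived from the envelope formula \citep{milgrom2002}, and we are not aware of an earlier derivation like ours. The closest idea is the outer first-order condition of \citet{sinander2022}, who shifts all reports by a constant and differentiates outside the integral in order to characterize the envelope formula. We choose the shift so that the first-order condition is the revenue formula itself. \citet{bergemann2017} also aggregate incentive constraints along a family of deviations, in their case to bound revenue in first-price auctions.

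Our incentive check uses familiar tools. Lemma~\ref{lem:exchange} is a revealed-preference argument in the style of \citet{topkis1978}, which MP use to compare two audience sizes. Writing the loss from a lie as an integral is the usual sufficiency argument in screening \citep[see, e.g.,][]{guesnerie1984}, and MP use it as well. None of the results cited here is needed in our proofs.

\section{Model}

\textbf{Players and profit:} We work in MP's environment. A seller picks a consumer set $J\subseteq\mathcal N=\{1,\dots,N\}$ and collects a payment $m_i\in\mathbb R$ from each buyer $i\in\mathcal N$. She earns
\[
\sum_{i\in\mathcal N} m_i+\varphi(|J|)-c\,\one_{J\neq\emptyset},
\]
where $c$ is the production cost and $\varphi$ is an arbitrary function of the audience size.

\textbf{Types:} The private types $\bt=(\theta_1,\dots,\theta_N)$ are independent. Each has cdf $F$ and a continuous, positive density $f$ on $[0,\overline\theta]$. We write $\lambda=(1-F)/f$.

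\textbf{Valuations:} Type $t$ values membership in a consumer set of size $k\geq1$ at $v(t,k)$. This function has a continuous derivative $v_1$ in $t$, and the virtual value is $\psi(t,k)=v(t,k)-\lambda(t)v_1(t,k)$. We make two assumptions.
\begin{enumerate}
\item[(A1)] For every $k$, $v_1(\cdot,k)\geq0$ and $\psi(\cdot,k)$ is strictly increasing.
\item[(A2)] The function $\lambda$ is weakly decreasing. For all $k,k'$, one of the two functions $\pm\big(v(\cdot,k)-v(\cdot,k')\big)$ is weakly increasing and concave.
\end{enumerate}
Every regular environment of MP satisfies them. MP impose (A1) with $v_1>0$, and they impose the condition on $\lambda$. They also require that the sign of $v(t,k)-v(t,k')$ does not depend on $t$, that the first derivative of this difference has the same sign, and that its second derivative has the opposite sign. This gives the rest of (A2).

To treat consumers and excluded buyers alike, let
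\[
w_i(t,J)=\begin{cases} v(t,|J|)&\text{if } i\in J,\\ 0&\text{otherwise,}\end{cases}
\qquad
\psi_i(t,J)=w_i(t,J)-\lambda(t)w_i'(t,J),
\]
where the prime is the derivative in $t$. Buyer $i$'s utility is $w_i(\theta_i,J)-m_i$.

\textbf{Mechanisms:} A direct mechanism $\langle J,m\rangle$ maps reports measurably into a consumer set and payments, and expected payments are finite. If type $t$ reports $x$ and the others report $\bt_{-i}$, he obtains
\[
u_i(x,\bt_{-i}|t)=w_i\big(t,J(x,\bt_{-i})\big)-m_i(x,\bt_{-i}).
\]
The dominant-strategy problem is to maximize expected profit subject to incentive compatibility and participation: for all $i,t,x,\bt_{-i}$,
\begin{equation}\label{eq:DS}\tag{DS}
u_i(t,\bt_{-i}|t)\geq u_i(x,\bt_{-i}|t)\quad\text{and}\quad u_i(t,\bt_{-i}|t)\geq0 .
\end{equation}
Let $U_i(x|t)=\E_{\bt_{-i}}[u_i(x,\bt_{-i}|t)]$ and $U_i(t)=U_i(t|t)$. The Bayesian problem only requires that, for all $i,t,x$,
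\begin{equation}\label{eq:B}\tag{B}
U_i(t)\geq U_i(x|t)\quad\text{and}\quad U_i(t)\geq0 .
\end{equation}
In the Bayesian problem, we also let the outcome depend on a lottery that is independent of the types. Expectations then include this lottery. Clearly, \eqref{eq:DS} implies \eqref{eq:B}.

\section{Analysis}

\textbf{Road map:} We first define the candidate mechanism and bound the profit of every mechanism that satisfies \eqref{eq:B}. We then show that the candidate satisfies \eqref{eq:DS} and attains the bound. Proofs are in the appendix.

\subsection{The relaxed problem}

\textbf{The candidate:} The virtual surplus of a consumer set is
\[
S(\bt,J)=\sum_{i\in\mathcal N}\psi_i(\theta_i,J)+\varphi(|J|)-c\,\one_{J\neq\emptyset}.
\]
Let $T_k(\bt)$ consist of $k$ buyers with the highest types, let $\overline k(\bt)$ maximize $S(\bt,T_k(\bt))$ over $k\in\{0,\dots,N\}$, and set $\overline J(\bt)=T_{\overline k(\bt)}(\bt)$. Ties may be broken by any measurable rule. By (A1), $T_k(\bt)$ is a best set of size $k$, so
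\begin{equation}\label{eq:max}
S\big(\bt,\overline J(\bt)\big)=\max_{J\subseteq\mathcal N}S(\bt,J).
\end{equation}
The payments are
\begin{equation}\label{eq:pay}
\overline m_i(\bt)=w_i\big(\theta_i,\overline J(\bt)\big)-\int_0^{\theta_i}w_i'\big(s,\overline J(s,\bt_{-i})\big)\,ds .
\end{equation}
This is MP's mechanism $\langle\overline q,\overline m\rangle$, with $\overline q_i=\one_{i\in\overline J}$. They maximize over $k\geq1$ subject to a cost-covering constraint, and they do not produce if no $k$ meets it. That constraint is just $S(\bt,T_k(\bt))\geq S(\bt,\emptyset)$.

\textbf{Revenue:} The next result uses neither (A1) nor (A2).

\begin{lem}\label{lem:revenue}
If $\langle J,m\rangle$ satisfies \eqref{eq:B}, then for every buyer $i$,
\[
\E[m_i(\bt)]\leq\E\big[\psi_i(\theta_i,J(\bt))\big],
\]
with equality if $U_i(0)=0$.
\end{lem}

The proof shifts types as described in the introduction. A shift of size $\eps$ moves type $t$ up by $\eps\lambda(t)$ to first order, which is how the inverse hazard rate enters the virtual value.

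\subsection{The full constrained problem}

Fix a buyer $i$ and the others' reports $\bt_{-i}$, and let $J_x=\overline J(x,\bt_{-i})$ be the set chosen when he reports $x$. A higher report leads to a set in which his valuation is steeper in his type.

\begin{lem}\label{lem:exchange}
If $x<y$, then $w_i'(s,J_x)\leq w_i'(s,J_y)$ for all $s\in[x,y]$.
\end{lem}

This gives the main result, which contains Proposition~1 and Lemma~9 of MP.

\begin{prop}\label{prop:main}
Under (A1) and (A2), $\langle\overline J,\overline m\rangle$ satisfies \eqref{eq:DS} and earns expected profit $\E[\max_J S(\bt,J)]$. No mechanism that satisfies \eqref{eq:B} earns more. Hence, $\langle\overline J,\overline m\rangle$ solves both the dominant-strategy problem and the Bayesian problem.
\end{prop}

\textbf{Discussion of the assumptions:} We take no derivative of $\lambda$ and no second derivative of $v$. We also do not need all types to rank the audience sizes in the same way. Because (A2) uses weak inequalities, it includes the linear valuations $v(t,k)=g(k)t$ of MP's examples. Finally, the upper bound in Lemma~\ref{lem:revenue} only rules out gains from understating one's type. The mechanism thus remains optimal if buyers are unable to overstate, in line with \citet{moore1984} and \citet{yoon2026}.

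\textbf{Discussion of uniqueness:} Proposition~\ref{prop:main} does not rely on the next result. We add it to show that nothing is lost by bypassing the characterization of incentive compatibility: the optimum is still pinned down.

\begin{lem}\label{lem:unique}
If $\langle J,m\rangle$ solves either problem, then $J=\overline J$ almost surely, and interim expected payments agree with those of $\overline m$ for almost all types. If it solves the dominant-strategy problem, then also $m=\overline m$ almost surely.
\end{lem}

\section{Conclusion}

The optimality of MP's mechanism follows from two comparisons. Comparing a buyer with a slightly shifted copy of himself bounds profit by virtual surplus. Comparing the seller's choices at two reports shows that maximizing virtual surplus is truthful. The first comparison uses nothing specific to club goods, so it is available in other screening problems with independent one-dimensional types and smooth valuations.

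\appendix
\section*{Appendix}
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:revenue}]
Set $F^{-1}(z)=0$ for $z<0$. For $|\eps|<1$, define
\begin{align*}
\tau_\eps(t)&=F^{-1}\big(\eps+(1-\eps)F(t)\big),\\
h(\eps)&=(1-\eps)\,\E\big[w_i\big(\tau_\eps(\theta_i),J(\bt)\big)-m_i(\bt)\big].
\end{align*}
We have $\tau_0(t)=t$ and $|\tau_\eps(t)-t|\leq|\eps|/\min f$. For $t>0$, the derivative of $\tau_\eps(t)$ at $\eps=0$ is $\lambda(t)$. Since $v_1$ is bounded, dominated convergence lets us differentiate under the expectation:
\[
h'(0)=\E\big[m_i-w_i+\lambda w_i'\big]=\E\big[m_i(\bt)-\psi_i(\theta_i,J(\bt))\big].
\]
By independence, the expectation in $h$ equals $\E[U_i(\theta_i|\tau_\eps(\theta_i))]$, the payoff when type $\tau_\eps(\theta_i)$ reports $\theta_i$. Moreover, $\eps+(1-\eps)F(\theta_i)$ is uniform on $[\eps,1]$. Thus, \eqref{eq:B} gives
\[
h(\eps)\leq(1-\eps)\,\E\big[U_i(\tau_\eps(\theta_i))\big]=\int_\eps^1U_i\big(F^{-1}(z)\big)\,dz,
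\]
with equality at $\eps=0$. For $\eps>0$, the integral is at most $h(0)$ because $U_i\geq0$, so $h'(0)\leq0$. If $U_i(0)=0$, the integral equals $h(0)$ for $\eps<0$. Then $h$ has an interior maximum at zero, so $h'(0)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Let $d=w_i(\cdot,J_x)-w_i(\cdot,J_y)$ and $\delta=d-\lambda d'$. As a function of buyer $i$'s type, the virtual surplus of $J_x$ minus that of $J_y$ is $\delta$ plus a constant. By \eqref{eq:max}, this difference is nonnegative at $x$ and nonpositive at $y$. Hence, $\delta(x)\geq\delta(y)$.

Suppose that $d'(s)>0$ for some $s\in[x,y]$. Since $w_i'\geq0$, this requires $i\in J_x$. If $i\notin J_y$, then $\delta=\psi(\cdot,|J_x|)$ is strictly increasing by (A1). If $i\in J_y$, then $d$ is weakly increasing and concave by (A2), because $-d$ is not weakly increasing. In that case $d(x)<d(y)$, and $\lambda d'$ is weakly decreasing as a product of nonnegative, weakly decreasing functions. Both cases give $\delta(x)<\delta(y)$, a contradiction.
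\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $i$ and $\bt_{-i}$. By \eqref{eq:pay}, type $t$ obtains from report $x$ the payoff
\[
u_i(x,\bt_{-i}|t)=\int_0^xw_i'(s,J_s)\,ds+\int_x^tw_i'(s,J_x)\,ds .
\]
The truthful payoff $\int_0^tw_i'(s,J_s)\,ds$ is nonnegative, and it is zero at $t=0$. The loss from reporting $x$ instead is
\[
\int_x^t\big[w_i'(s,J_s)-w_i'(s,J_x)\big]\,ds .
\]
By Lemma~\ref{lem:exchange}, applied to the reports $x$ and $s$, the integrand is nonnegative for $s>x$ and nonpositive for $s<x$. So the loss is nonnegative both for $t>x$ and for $t<x$. Thus, $\langle\overline J,\overline m\rangle$ satisfies \eqref{eq:DS}, and hence \eqref{eq:B}, with $U_i(0)=0$ for all $i$.

Summing Lemma~\ref{lem:revenue} over the buyers, any $\langle J,m\rangle$ that satisfies \eqref{eq:B} has
\begin{equation}\label{eq:bound}
\text{expected profit}\;\leq\;\E\big[S(\bt,J(\bt))\big]\;\leq\;\E\Big[\max_{J'\subseteq\mathcal N}S(\bt,J')\Big].
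\end{equation}
For $\langle\overline J,\overline m\rangle$, the first inequality binds because $U_i(0)=0$, and the second binds by \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
By \eqref{eq:bound}, an optimal mechanism maximizes $S$ almost surely. Given two distinct sets, take a buyer who belongs to only one of them. By (A1), the difference in virtual surplus is strictly monotone in his type, so ties have probability zero. Hence, $J=\overline J$ almost surely. As profits are equal, it follows that $\E[\sum_im_i]=\E[\sum_i\overline m_i]$.

Let $M_i$ and $\overline M_i$ be the interim expected payments. Buyer $i$'s constraints do not involve the density of his own type, and the proof of Lemma~\ref{lem:revenue} works for any continuous, positive density $g$ of $\theta_i$, with $\psi_i$ computed from $g$. Applying it to both mechanisms gives $\int(M_i-\overline M_i)\,g\leq0$ for every such $g$. Therefore, $M_i\leq\overline M_i$ almost everywhere, and equal total revenue forces equality.

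Under \eqref{eq:DS}, the same argument applies with $\bt_{-i}$ held fixed, for almost every $\bt_{-i}$. It gives $m_i\leq\overline m_i$ almost surely, and equality follows as before.
\end{proof}

\end{document}
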